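\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent\textbf{Proof: }\ignorespaces}{\hspace*{\fill}$\Box$\medskip}

\title{\Large Short Proofs for Minimizing Active Processor Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A machine can run up to $B$ jobs at once, and we wish to minimize the time during which it runs anything at all. Chang, Gabow and Khuller proved that for $B=2$ an optimal preemptive schedule can be found in $O(\sqrt L\,m)$ time, where $L$ is the total job length and $m$ is the number of allowed job--slot pairs. They also proved that half-integral preemptions suffice, and that insisting on integral ones costs at most a factor $4/3$. Their proof goes through triangle-free 2-matchings and the Edmonds--Gallai decomposition. We replace this theory by a count of equations and unknowns. The algorithm is then to cut every slot in half and solve the integral problem. We also give a short counting proof of their other principal theorem, that Lazy Activation optimally schedules unit jobs with single windows in linear time. One argument covers feasible and infeasible instances.
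\end{abstract}

\section{Introduction}

A memory bank draws about the same power whether it serves one job or several, so energy can be saved by running jobs together. The active time model of Chang, Gabow and Khuller \cite{CGK} captures this saving.

In this model there is a set $J$ of $n$ jobs, a set $S$ of unit time slots, and $B$ processors. Job $j$ has a positive integer length $\ell_j$, and $L=\sum_j\ell_j$. A bipartite graph $G=(J\cup S,E)$ with $m$ edges and no isolated vertices has an edge $js$ when job $j$ may run in slot $s$. A \emph{preemptive} schedule gives each job $j$ a total of $\ell_j$ time units within its allowed slots. It may interrupt or move a job at any moment, but may not run it on two processors at once. The schedule is \emph{integral} if jobs occupy whole slots, and \emph{half-integral} if they occupy whole first or second halves of slots. Its \emph{active time} is the total time during which some job is running. An instance is \emph{feasible} if it has a schedule.

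\medskip
\noindent{\bf Main Results:}
We give new proofs of the following results of \cite{CGK}.

\begin{enumerate}
\item Suppose that jobs have unit length and that the allowed slots of each job form an interval of $\{1,\dots,T\}$. For every $B$, the Lazy Activation algorithm runs as many jobs as possible and, subject to this, has minimum active time. It takes $O(n+T)$ time (Section~\ref{sec:unit}).

\item Let $B=2$, with arbitrary $G$ and arbitrary integer lengths. Every feasible instance has an optimal preemptive schedule that is half-integral, and one can be found in $O(\sqrt L\,m)$ time. The best integral schedule has at most $4/3$ times its active time (Section~\ref{sec:pre}).
\end{enumerate}

The second result has by far the longest proof in \cite{CGK}, and it is our main target. We derive half-integrality and the $4/3$ bound from one elementary lemma (Lemma~\ref{lem:cycles}), using no matching theory. The two sections are independent. Each quotes one standard subroutine, solely for the running time: set merging (Fact~\ref{fact:set}) and a phase of shortest augmentations (Fact~\ref{fact:phase}). The original proofs rely on these tools as well.

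\subsection{Related Work}

For the second result, \cite{CGK} formulates a linear program over the triangle-free 2-matching polytope of Cornu\'ejols and Pulleyblank \cite{CP}. To solve it, they classify the blossoms of a maximum matching, rematch the Edmonds--Gallai decomposition so that all jobs are covered, and certify optimality by a set cover. Long jobs need a further graph construction, and the $4/3$ bound needs a further analysis of blossoms. The shortest treatment of triangle-free 2-matchings that we know is by Babenko, Gusakov and Razenshteyn \cite{BGR}. It rests on the Edmonds--Gallai decomposition and a classification of factor-critical graphs, and it does not address the covering requirement, long jobs or the $4/3$ bound. We neither use nor reprove these results on general graphs.

Our count adapts the classical argument for the half-integrality of fractional matchings, a theorem of Balinski \cite{Bal}. Similar counts are familiar in scheduling from Lenstra, Shmoys and Tardos \cite{LST}. Our rounding parallels the folklore rounding of odd cycles in a fractional edge cover. Computing a half-integral optimum on a doubled instance is also a known device; Oki and Soma \cite{OS} use it for fractional matroid parity. What makes these ideas apply here is that, for $B=2$, a single linear equation per slot keeps that slot's cost linear. The algorithm for integral schedules (Lemma~\ref{lem:int}) is due to \cite{CGK}, and we include its proof.

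For the first result, \cite{CGK} uses three exchange arguments, and two more propositions for infeasible instances. We keep their algorithm and analyze it by counting the jobs confined to an interval, a lower bound that goes back at least to Horn \cite{Horn}. A slower dynamic program was given earlier by Even et al.\ \cite{Even}. Later work on the model includes 2-approximations for long jobs and general $B$ \cite{CKM,KK}, and weighted throughput under a budget \cite{AH}.

\section{Unit Jobs with a Single Window}
\label{sec:unit}

In this section $B$ is arbitrary, and job $j$ needs one whole slot from its \emph{window} $[r_j,d_j]\subseteq\{1,\dots,T\}$. A schedule may omit jobs. A slot is \emph{full} if it holds $B$ jobs, and \emph{partial} if it is neither full nor empty.

\subsection{The Algorithm}

\noindent{\bf Phase I.} Take the jobs in nonincreasing order of $r_j$. Place $j$ in the latest slot of its window that is not full, and call this slot $D_j$. If there is no such slot, drop $j$.

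\medskip
\noindent{\bf Phase II.} Empty all slots, and take the retained jobs in nondecreasing order of $D_j$. Place $j$ in the earliest partial slot of $[r_j,D_j]$. If there is none, place $j$ in slot $D_j$; we say that $j$ \emph{opens} this slot.

\medskip
When Phase II reaches $j$, slot $D_j$ holds only other jobs $i$ with $D_i=D_j$, so it is not full. Hence every retained job is validly scheduled. Note that slots are opened from left to right.

Phase I appears in this form in \cite{CGK}, while Phase II is stated there slot by slot. To see that the two statements agree, consider the jobs with $t\in[r_j,D_j]$ that are not placed in a slot before $t$. Slot $t$ is opened exactly when one of them has $D_j=t$, and it then takes them in order of $D_j$ until it is full or none remain. This is the rule of \cite{CGK}.

\subsection{Proof of Optimality}

Regard $T+1$ as a slot that stays empty. Phase I has the following property.

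\begin{quote}
$(*)$ Suppose that all jobs considered so far have $r_j\ge a$, and slot $b+1$ is not full. Then every job placed so far in $[a,b]$ has its window inside $[a,b]$.
\end{quote}

\noindent Indeed, a job whose window contained $b+1$ would have been placed there or later.

Let $N(a,t)$ be the number of retained jobs with $r_j\ge a$ and $D_j\le t$.

\begin{lemma}
\label{lem:load}
Let $\sigma$ be a schedule that runs at least as many jobs as Phase I retains. Then $\sigma$ runs exactly that many, and it runs at least $N(a,t)$ jobs in every interval $[a,t]$.
\end{lemma}

\begin{proof}
Whenever a job $j$ is dropped, let $b+1$ be the first slot after $d_j$ that is not full. All slots of $[r_j,b]$ are full, and by $(*)$ this interval contains the windows of their jobs, as well as the window of $j$. Let $X$ be the union of these intervals ($X=\emptyset$ if nothing is dropped). Phase I fills $X$, and the only jobs that can run outside $X$ are those that Phase I places outside $X$. So $\sigma$ must fill $X$ and run exactly these jobs outside $X$. This proves the first assertion.

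Now stop Phase I when exactly the jobs with $r_j\ge a$ have been considered, and let $b+1$ be the first slot after $t$ that is not full. At this moment $[a,b]$ holds $N(a,t)+B(b-t)$ jobs. The schedule $\sigma$ runs at least as many there: it fills $[a,b]\cap X$, and by $(*)$ it runs in $[a,b]\setminus X$ every job now placed in that set. At most $B(b-t)$ jobs fit in $[t+1,b]$, and the second assertion follows.
\end{proof}

\begin{theorem}
\label{thm:lazy}
Lazy Activation runs the maximum number of jobs. Among schedules that run this many jobs, it has the fewest active slots.
\end{theorem}

\begin{proof}
The first claim is part of Lemma~\ref{lem:load}. Let $\sigma$ run the same number of jobs. Consider the moment just before a job $j$ opens a slot $t$ in Phase II. Let $a-1$ be the last partial slot, with $a=1$ if there is none. The slots already opened in $[a,t-1]$, say $k$ of them, are all full, and no further slot of this interval will be opened.

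Let $i$ be $j$ or one of the $kB$ jobs in these slots. Then $D_i\le t$, by the order of Phase II. Also $r_i\ge a$: if $a>1$, slot $a-1$ was already partial when $i$ was placed, yet $i$ went to a later slot. Thus $N(a,t)>kB$. By Lemma~\ref{lem:load}, $\sigma$ has at least $k+1$ active slots in $[a,t]$, which is as many as the algorithm has.

Apply this to the last opened slot $t$, and repeat with $a-1$ in place of $t$ as long as $a>1$. The resulting intervals are disjoint and contain every opened slot. Summing over them proves the theorem.
\end{proof}

\subsection{Running Time}

\begin{fact}[Gabow and Tarjan \cite{GT}]
\label{fact:set}
Start with the set $\{1,\dots,T\}$. Any sequence of $k$ operations, each deleting an element or asking for the nearest undeleted element weakly to the left or right of a given position, can be performed on a RAM in $O(k+T)$ time.
\end{fact}

Sort the jobs by bucketing. In Phase I, delete slots as they fill and search left from $d_j$. In Phase II, do the following for $t=1,\dots,T$. Put each job with $D_j=t$ in the first undeleted slot at or after $r_j$, deleting slots as they fill. Then delete $t$ if it is still empty. This is correct because the undeleted slots before $t$ are exactly the partial slots before $t$. The total time is $O(n+T)$. For large $T$, search trees on the maximal runs of full slots (Phase I) and on the partial slots (Phase II) give $O(n\log n)$ instead.

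\section{Arbitrary Preemption on Two Processors}
\label{sec:pre}

This section treats feasible instances with $B=2$, arbitrary $G$ and arbitrary integer lengths. We first describe an optimal schedule, then compute one, and finally bound the gain from preemption.

\subsection{The Structure of an Optimal Schedule}

An \emph{allocation} is a vector $x\in[0,1]^E$ with
\[
\sum_s x_{js}=\ell_j\quad(j\in J),\qquad\qquad x(s):=\sum_j x_{js}\le 2\quad(s\in S).
\]
We call $x(s)$ the \emph{load} of slot $s$. Define the \emph{cost} of $x$ by
\[
c(x)=\sum_{s\in S}c_s(x),\qquad\qquad c_s(x)=\max\Big\{\frac{x(s)}2,\ \max_j x_{js}\Big\}.
\]
Every preemptive schedule gives an allocation, where $x_{js}$ is the time that $j$ runs in $s$. Slot $s$ is active for at least $c_s(x)$ time, since there are two processors and a job uses one at a time. So the minimum cost is a lower bound on the active time.

Call slot $s$ \emph{full} if $x(s)=2$. Call it \emph{balanced} if $0<x(s)<2$ and some job has exactly half of its load. Call an edge $e$ \emph{fractional} if $0<x_e<1$.

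\begin{lemma}
\label{lem:cycles}
There is a minimum cost allocation whose fractional edges all have value $1/2$ and form vertex-disjoint cycles. On each cycle an odd number of slots are balanced, and the other slots are full.
\end{lemma}

\begin{proof}
The minimum cost allocations form a nonempty compact set. Choose one, $x$, that maximizes $\sum_e x_e^2$, and let $F$ be its set of fractional edges. For each balanced slot $s$ fix a job $i(s)$ that has half of its load. Consider the following system in the unknowns $z_e$, $e\in F$, where $z_e=0$ for $e\notin F$:
\begin{equation}
\label{eq:sys}
\begin{aligned}
\textstyle\sum_s z_{js}&=0 &&\text{for each job $j$ that meets $F$,}\\
\textstyle\sum_j z_{js}&=0 &&\text{for each full slot $s$ that meets $F$,}\\
\textstyle\sum_{j\ne i(s)} z_{js}&=z_{i(s)s}\quad &&\text{for each balanced slot $s$.}
\end{aligned}
\end{equation}

\emph{The only solution is $z=0$.} Let $z$ be a solution. For $\epsilon$ near $0$, the vector $x+\epsilon z$ is an allocation, and we claim that each $c_s(x+\epsilon z)$ is affine in $\epsilon$. Empty slots keep cost $0$, and full slots keep cost $1$. In a balanced slot, $i(s)$ keeps exactly half of the load, so no job has more and the cost is half the load. In any other slot, either all jobs have less than half of the load or one job has more than half. These strict inequalities persist, so the same term attains the maximum in $c_s$. This proves the claim. Now $c(x+\epsilon z)$ is affine and has a minimum at $\epsilon=0$, so it is constant. If $z\ne0$, one of $x\pm\epsilon z$ has a larger sum of squares, contrary to the choice of $x$.

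\emph{$F$ consists of cycles.} Every equation contains at least two unknowns. At a job or a full slot, this holds because the values of $x$ have an integer sum. At a balanced slot, it holds because at least two values are positive and all are at most $x(s)/2<1$. On the other hand, every unknown occurs in at most two equations, one for each end of its edge. Hence
\[
2\cdot(\text{number of equations})\ \le\ \text{number of occurrences of unknowns}\ \le\ 2|F|.
\]
Since $z=0$ is the only solution, there are at least $|F|$ equations, and equality holds throughout. So every vertex that meets $F$ has an equation and meets exactly two edges of $F$. That is, $F$ consists of vertex-disjoint cycles whose slots are full or balanced.

\emph{The values are $1/2$.} At a job or a full slot on a cycle, the two fractional values have an integer sum, which must be $1$. At a balanced slot they are equal. Thus $z_e=x_e-1/2$, $e\in F$, solves (\ref{eq:sys}), and so it is zero.

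\emph{The parity.} Suppose a cycle has an even number of balanced slots. As $G$ is bipartite, it also has an even number of other vertices. We can therefore label its edges $\pm1$ so that the sign changes exactly at those other vertices. This gives a nonzero solution of (\ref{eq:sys}), a contradiction.
\end{proof}

\begin{theorem}
\label{thm:half}
The minimum active time of a preemptive schedule equals the minimum cost of an allocation, and it is attained by a half-integral schedule.
\end{theorem}

\begin{proof}
Take $x$ from Lemma~\ref{lem:cycles}. A slot on no cycle has at most two jobs, each with value $1$; run them throughout the slot. A balanced slot on a cycle has just two jobs, each with value $1/2$; run both in its first half. A full slot on a cycle has one job with value $1$ and two with value $1/2$; give one processor to the first, and run the other two in turn on the second processor. Each slot $s$ is now active for exactly $c_s(x)$ time, which meets the lower bound.
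\end{proof}

\subsection{Computing the Schedule}

Given a graph with an upper bound on the degree of each vertex, a \emph{degree-constrained subgraph} (DCS) is a set $D$ of edges that obeys the bounds. An \emph{augmenting trail} is a walk without repeated edges, alternately outside and inside $D$, whose symmetric difference with $D$ is a DCS with one more edge. Augmenting never lowers a degree.

If $D^*$ is a larger DCS, then $D\oplus D^*$ contains $|D^*|-|D|$ edge-disjoint augmenting trails. To see this, pair edges of $D\setminus D^*$ with edges of $D^*\setminus D$ at each vertex until one kind runs out. This splits $D\oplus D^*$ into alternating trails. Each has at most one surplus edge of $D^*$, and those with a surplus are augmenting.

\begin{fact}[Gabow \cite{Gab}; Goldberg and Karzanov \cite{GK}]
\label{fact:phase}
Given a DCS that is not maximum, in a graph with $M$ edges and no isolated vertices, one can augment along a set of trails in $O(M)$ time so that the length of a shortest augmenting trail strictly increases (possibly to $\infty$).
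\end{fact}

We call this step a \emph{phase}. In \cite{GK} it is one phase of the blocking flow method, applied to the unit capacity network of their Section~2.1. The next proof uses the reduction of \cite{CGK} and counts phases in the manner of Hopcroft and Karp \cite{HK}.

\begin{lemma}
\label{lem:int}
If an integral schedule exists, one with the fewest active slots can be found in $O(\sqrt L\,m)$ time.
\end{lemma}

\begin{proof}
Form $H$ from $G$ by attaching to each slot $s$ a triangle $ss's''$ with two new vertices. The degree bounds are $\ell_j$ at $j$, $2$ at $s$, and $1$ at $s'$ and $s''$. A DCS can always take $s's''$ from this triangle. The only way to take more than one edge is to take $ss'$ and $ss''$, which is possible exactly when $s$ has no job. So the largest DCS that extends an integral schedule with $k$ active slots has $L+2|S|-k$ edges. It therefore suffices to find a maximum DCS of $H$ in which every job $j$ has degree $\ell_j$.

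Starting from the empty set, run phases in $G$ until the DCS is maximum; every job $j$ now has degree $\ell_j$. Then continue with phases in $H$, which preserve these degrees.

A phase takes $O(m)$ time. In either run, let $D$ be the DCS after $4\lceil\sqrt L\rceil$ phases, and let $D^*$ be a maximum DCS. Every augmenting trail for $D$ has at least $4\lceil\sqrt L\rceil$ edges. No four consecutive edges of a trail are all triangle edges, so at least $\sqrt L$ of its edges lie in $E$. But $D\oplus D^*$ has at most $2L$ edges in $E$. Hence $|D^*|-|D|\le2\sqrt L$, and at most $2\sqrt L$ phases remain.
\end{proof}

\begin{theorem}
\label{thm:alg}
For $B=2$ and any feasible instance, a preemptive schedule of minimum active time can be found in $O(\sqrt L\,m)$ time, which is $O(\sqrt n\,m)$ for unit jobs. The schedule found is half-integral.
\end{theorem}

\begin{proof}
Cut every slot in half, and take the half-slot as the unit of time. The new instance has $2m$ edges and total length $2L$, and its integral schedules are the half-integral schedules of the given instance. Lemma~\ref{lem:int} finds the best of these. By Theorem~\ref{thm:half} it is optimal among all preemptive schedules.
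\end{proof}

\subsection{The Gain from Preemption}

\begin{theorem}
\label{thm:gap}
For $B=2$, every feasible instance has an integral schedule whose active time is at most $4/3$ times that of an optimal preemptive schedule.
\end{theorem}

\begin{proof}
Take $x$ from Lemma~\ref{lem:cycles}, and consider a cycle with $f$ full slots and $h$ balanced slots. These slots cost $f+h/2$. This is at least $3/2$, because $h$ is odd and a cycle has at least two slots.

Walk around the cycle from a balanced slot, giving its edges new values $0$ or $1$. Begin with $1$, keep the value when passing a balanced slot, and switch it when passing a job or a full slot. The totals at jobs and full slots do not change. Consecutive balanced slots are separated by an odd number of vertices, so the other $h-1$ balanced slots receive loads $0$ and $2$ alternately. The slots of the cycle now cost $f+1+(h-1)/2$. The increase is $1/2$, which is at most a third of their old cost.

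Doing this on every cycle gives a $0$--$1$ allocation of cost at most $\frac43c(x)$. Such an allocation is an integral schedule, and its cost is its active time.
\end{proof}

\noindent{\bf Remark:} As noted in \cite{CGK}, three unit jobs that share two slots show that the constant $4/3$ cannot be lowered.

\section{Conclusion}

Both principal theorems of \cite{CGK} follow from counting. For unit jobs, the algorithm itself exhibits disjoint intervals in which no schedule can use fewer slots. For two processors, each slot contributes at most one equation to (\ref{eq:sys}), and this forces the fractional edges into cycles of halves. For $B\ge3$ several jobs can independently attain a slot's active time, so one equation per slot no longer suffices. It would be interesting to know how much preemption can save in that case.

\begin{thebibliography}{99}

\bibitem{AH} S.~Albers and G.~W. van der Heijden. Scheduling to maximize weighted throughput with an active-time budget. arXiv:2608.29418, 2026.

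\bibitem{BGR} M.~Babenko, A.~Gusakov and I.~Razenshteyn. Triangle-free 2-matchings revisited. In \emph{Proc.\ COCOON}, 2010. arXiv:1003.2697.

\bibitem{Bal} M.~L. Balinski. Integer programming: methods, uses, computation. \emph{Management Science}, 12:253--313, 1965.

\bibitem{CGK} J.~Chang, H.~N. Gabow and S.~Khuller. A model for minimizing active processor time. arXiv:1208.0312, 2012.

\bibitem{CKM} J.~Chang, S.~Khuller and K.~Mukherjee. LP rounding and combinatorial algorithms for minimizing active and busy time. In \emph{Proc.\ SPAA}, 2014. arXiv:1610.08154.

\bibitem{CP} G.~Cornu\'ejols and W.~Pulleyblank. A matching problem with side conditions. \emph{Discrete Mathematics}, 29:135--159, 1980.

\bibitem{Even} G.~Even, R.~Levi, D.~Rawitz, B.~Schieber, S.~Shahar and M.~Sviridenko. Algorithms for capacitated rectangle stabbing and lot sizing with joint set-up costs. \emph{ACM Transactions on Algorithms}, 4(3), 2008.

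\bibitem{Gab} H.~N. Gabow. An efficient reduction technique for degree-constrained subgraph and bidirected network flow problems. In \emph{Proc.\ STOC}, pages 448--456, 1983.

\bibitem{GT} H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{Journal of Computer and System Sciences}, 30:209--221, 1985.

\bibitem{GK} A.~V. Goldberg and A.~V. Karzanov. Maximum skew-symmetric flows and matchings. \emph{Mathematical Programming}, 100:537--568, 2004. arXiv:math/0304290.

\bibitem{HK} J.~E. Hopcroft and R.~M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM Journal on Computing}, 2:225--231, 1973.

\bibitem{Horn} W.~A. Horn. Some simple scheduling algorithms. \emph{Naval Research Logistics Quarterly}, 21:177--185, 1974.

\bibitem{KK} S.~Kumar and S.~Khuller. Brief announcement: A greedy 2 approximation for the active time problem. In \emph{Proc.\ SPAA}, 2018.

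\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming}, 46:259--271, 1990.

\bibitem{OS} T.~Oki and T.~Soma. Algebraic algorithms for fractional linear matroid parity via non-commutative rank. In \emph{Proc.\ SODA}, 2023. arXiv:2207.07946.

\end{thebibliography}

\end{document}
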